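# The genera of orientably-regular maps with simple underlying graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conder and Ma conjectured that every closed orientable surface carries an orientably-regular map whose underlying graph is simple. We show that the conjecture is false, that the smallest counterexample has genus 392, and that there are infinitely many counterexamples. We also show that it holds for almost all genera: the number of exceptions up to $X$ is $X/(\log X)^{1+o(1)}$.

## 1. Introduction

Call an integer $g\ge0$ a **gap** if no orientably-regular map of genus $g$ has a simple underlying graph. Both reflexible and chiral maps are allowed.

Conder, Širáň and Tucker [3] classified the orientably-regular maps of genus $p+1$ for $p$ prime. They deduced that infinitely many genera carry no *reflexible* map with simple underlying graph. Those genera carry chiral examples, so they are not gaps. Conder and Ma [2] proved that over 83% of all genera are not gaps, and conjectured that there are no gaps at all. Later classifications, such as those for Euler characteristics $-2p^2$ [4, 10] and $-pq$ [9], do not decide the conjecture. To our knowledge, no gap has been exhibited in the literature, and the gaps were not known to have density zero.

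Let $M$ be the least common multiple of the positive integers $k\le143$ not divisible by $23$.

**Theorem A.** *For every prime $q\equiv23\pmod M$, the genus $17q+1$ is a gap. The smallest gap is $392=17\cdot23+1$.*

**Theorem B.** *Let $\mathcal E(X)$ be the number of gaps $g\le X$. For every $\varepsilon>0$ and all large $X$,*
$$\frac{X}{\log X}\ll\mathcal E(X)\ll_\varepsilon\frac{X}{(\log X)^{1-\varepsilon}}.$$

We start from the method of Gyürki, Pavlíková and Širáň [5] for complete multigraphs. They regard a map with multiple edges as an *inflation* of a smaller map by a cyclic normal subgroup, and control the extension through the Schur multiplier. A map with simple underlying graph may still have a heavily inflated dual. We inflate duals to construct maps, and we use the reverse operation and the Schur multiplier to exclude non-solvable groups.

Cyclic covers were also used for the constructions in [2]. Restricting Sylow subgroups by Euler's formula follows [3]. Our proofs use no computer calculation or census.

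## 2. Preliminaries

An orientably-regular map corresponds to a finite group $G=\langle x,y\rangle$ in which $z=xy$ has order 2. The orders $m$ of $x$ and $n$ of $y$ are the face length and the valency. The numbers of vertices, edges and faces are $V=|G|/n$, $E=|G|/2$ and $F=|G|/m$. With $N=g-1$, Euler's formula reads
$$2N=E-V-F.$$
Call $N\ge-1$ **realisable** if $N+1$ is not a gap.

The subgroup $\langle y\rangle\cap\langle y\rangle^z$ is normalised by $y$ and $z$, so it is the core of $\langle y\rangle$. In the absence of loops, its order is the edge multiplicity. Loops occur only if $G=\langle y\rangle$. Hence the graph is simple exactly when $\langle y\rangle$ is core-free (compare [5, §3]). We then call the map **simple**. In a simple map,
$$\langle y\rangle\text{ meets every cyclic normal subgroup of }G\text{ trivially.}\tag{C}$$

We write $F(G)$, $F^*(G)$ and $\Phi(G)$ for the Fitting, generalised Fitting and Frattini subgroups. The largest normal $r$-subgroup is $O_r(G)$, and the largest normal subgroup of odd order is $O(G)$. We use the following facts; see [1] for (G3) and [7] for the others.

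* **(G1)** $F^*(G)$ contains its centraliser. If $G$ is solvable, then $F^*(G)=F(G)$, and $G/F(G)$ acts faithfully on $F(G)/\Phi(F(G))$. An automorphism of an $r$-group that has order prime to $r$ and is trivial on the Frattini quotient is trivial.
* **(G2)** A 2-group with a cyclic subgroup of index at most 2 and a nontrivial automorphism of odd order is $C_2^2$ or $Q_8$.
* **(G3)** Every nonabelian simple group contains $C_2^2$. If it does not contain $C_2^3$, it is $A_7$, $M_{11}$, $PSU(3,4)$, or one of $PSL(2,s)$, $PSL(3,s)$, $PSU(3,s)$ with $s$ odd.
* **(G4)** Let $s$ be a power of an odd prime $r$. Element orders in $PGL(2,s)$ divide $r$ or $s\pm1$, and those in $PSL(2,s)$ divide $r$ or $(s\pm1)/2$. For prime $s\ge5$, the group $PSL(2,s)$ has automorphism group $PGL(2,s)$, Schur multiplier $C_2$ and covering group $SL(2,s)$. Two distinct Sylow $s$-subgroups of $GL(2,s)$ then generate $SL(2,s)$.

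## 3. Constructions

Let $\mathrm{Dih}_k=\langle\xi,\zeta\mid\xi^k,\zeta^2,(\xi\zeta)^2\rangle$, of order $2k$. Permutations are composed from right to left.

**Lemma 1 (inflating the dual).** *Let $H=\langle x,y\rangle$ define a simple map with parameters $m,n,V,E,F$. Suppose that $x\mapsto\xi$, $z\mapsto\zeta$ defines a homomorphism $H\to\mathrm{Dih}_j$. If $t\ge1$ is coprime to $m/j$, then $(t(E-V)-F)/2$ is realisable.*

*Proof.* In $H\times\mathrm{Dih}_{jt}$ put $\tilde x=(x,\xi)$ and $\tilde y=(y,\xi^{-1}\zeta)$, and let $G=\langle\tilde x,\tilde y\rangle$. Then $G$ maps onto $H$ and lies in the fibre product over $\mathrm{Dih}_j$, which has order $t|H|$. The element $\tilde x^m=(1,\xi^m)$ has order $t$. So $|G|=t|H|$, and $\tilde x$ has order $mt$.

The product $\tilde x\tilde y$ is an involution. As $y$ maps to an involution of $\mathrm{Dih}_j$, its order $n$ is even. Thus $\langle\tilde y\rangle$ maps isomorphically onto $\langle y\rangle$ and is core-free. The new map has $tV$ vertices, $tE$ edges and $F$ faces. ∎

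**Lemma 2.** *Let $\Lambda$ be a commutative ring of odd order $D>1$, generated by a unit $\omega$ of odd order $a$ such that $\omega\pm1$ are units. If $t\ge1$ is coprime to $a$, then*
$$N=D\Big(\frac{a-1}{2}\,t-1\Big)$$
*is realisable.*

*Proof.* Take the permutations $x(s)=\omega s$ and $z(s)=1-s$ of $\Lambda$. Their commutator is a translation by a unit, so they generate $H=\Lambda\rtimes\langle-\omega\rangle$, of order $2aD$. The element $y=x^{-1}z$ has linear part $-\omega^{-1}$. It has a fixed point and generates the stabiliser of that point, so $\langle y\rangle$ is core-free. We have $(V,E,F)=(D,aD,2D)$, and Lemma 1 applies with $j=1$. ∎

**Proposition 3.**

(a) *Every $N\ge-1$ with $N\not\equiv1\pmod6$ is realisable.*

(b) *Every non-realisable $N$ is a product of an even number of distinct primes, each congruent to $5\pmod6$.*

(c) *Every $N$ with $-1\le N<391$ is realisable.*

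Part (a) recovers the proportion obtained in [2]. We prove it to keep the paper self-contained.

*Proof.* (a) We use four families.

(i) The octahedron has $(V,E,F)=(6,12,8)$, and its group $S_4$ maps onto $\mathrm{Dih}_3$. Lemma 1 with $j=m=3$ realises $3t-4$ for all $t\ge1$.

(ii) The square grid modulo the lattice $\langle(2,2),(-2,2)\rangle$ is a simple torus map with $(V,E,F)=(8,16,8)$. In the rotation group of the infinite grid, the unit translations are conjugate to $zy^2$, so they map to involutions in $\mathrm{Dih}_4$. Our lattice therefore lies in the kernel. Lemma 1 with $j=m=4$ realises $4t-4$ for all $t\ge1$.

(iii) Let $k=2$ and $8\mid m$, or let $k=3$ and $9\mid m$. Put $\mu=m/k$, and on $\mathbb Z/m$ define
$$x(s)=s+1,\qquad y(s)=-s+\mu\binom s2.$$
The value of $\mu\binom s2$ modulo $m$ depends only on $s$ modulo $\mu$. Direct calculation gives $y^2(s)=(1+\mu)s$ and $yx=x^{-1}y^{-1}$, and $y$ has order $2k$. Hence $\langle x,y^2\rangle$ has order $km$ and is normalised by $y$. So $\langle x,y\rangle$ has order $2km$, and $\langle y\rangle$ is the stabiliser of $0$. This is a simple map with $2N=(k-1)m-2k$. It realises all positive $N\equiv2\pmod4$ and all positive $N\equiv6\pmod9$.

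(iv) Let $p$ be an odd prime, and let $t\ge2$ with $p\nmid t$. Generate $\mathrm{Dih}_{2t}$ by two reflections $\eta,\zeta$. Form $\mathbb F_p^2\rtimes\mathrm{Dih}_{2t}$, where $\eta$ acts trivially and $\zeta$ swaps the coordinates. This group is generated by $y=(1,0)\eta$ and $z=\zeta$. The element $y$ has order $2p$, and neither subgroup of prime order in $\langle y\rangle$ is normal. The element $x=zy^{-1}$ satisfies $x^2=(-1,-1)(\zeta\eta)^2$ and has order $2pt$. This realises
$$N=p\big((p-1)t-1\big).\tag{1}$$
For $p=3$ we obtain all positive $N\equiv3,9\pmod{18}$ except $N=3$. That value is realised by the great dodecahedron, of genus 4, whose graph is that of the icosahedron.

Together these families prove (a).

(b) Let $N\equiv1\pmod6$. If a prime $p\equiv1\pmod3$ divides $N$, take $\Lambda=\mathbb F_p$. If $p^2\mid N$ for a prime $p\equiv2\pmod3$, take $\Lambda=\mathbb F_{p^2}$. In either case Lemma 2 applies with $a=3$ and $t=N/D+1\equiv2\pmod3$. Together with (a), this proves (b).

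(c) By (b), it remains to realise
$$1,\ 55,\ 85,\ 115,\ 145,\ 187,\ 205,\ 235,\ 253,\ 265,\ 295,\ 319,\ 355.$$
The classical Möbius–Kantor map of type $\{8,3\}$ realises $N=1$. Formula (1) with $p=5$ and $t=6,12$ gives 115 and 235. Lemma 2 with $\Lambda=\mathbb F_D$ gives eight more values:

| $N$ | 55 | 145 | 187 | 205 | 253 | 265 | 319 | 355 |
|---|---|---|---|---|---|---|---|---|
| $D$ | 11 | 29 | 11 | 41 | 11 | 53 | 29 | 71 |
| $a$ | 5 | 7 | 5 | 5 | 5 | 13 | 7 | 5 |
| $t$ | 3 | 2 | 9 | 3 | 12 | 1 | 4 | 3 |

For 85 and 295, let $k\in\{4,6\}$. Reduce the symmetry group $\mathrm{Dih}_k$ of the square or hexagonal lattice modulo 5. It acts faithfully and irreducibly on $\mathbb F_5^2$. Choose a rotation $\theta$ of order $k$, a reflection $\tau$, and a vector $w\ne0$ with $\tau w=-w$. Put $z(s)=\tau s+w$.

The square of $\theta^{-1}z$ is the translation by $\theta^{-1}w-w\ne0$. So $\theta^{-1}z$ has order 10, and $\langle\theta,z\rangle=\mathbb F_5^2\rtimes\mathrm{Dih}_k$. Every nontrivial normal subgroup contains $\mathbb F_5^2$, so every cyclic subgroup is core-free.

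* For $k=4$ take $x=\theta$. Then $(V,E,F)=(20,100,50)$, and Lemma 1 with $j=4$, $t=8$ gives 295.
* For $k=6$ take $y=\theta$. Then $(V,E,F)=(50,150,30)$, and Lemma 1 with $j=2$, $t=2$ gives 85. ∎

## 4. Proof of Theorem A

By Proposition 3(c), it suffices to prove the first assertion. Let $q\equiv23\pmod M$ be prime, and suppose that $G=\langle x,y\rangle$ defines a simple map with $N=17q$. Euler's formula and the Hurwitz bound give $m,n\ge3$ and $4N<|G|\le84N$. Put
$$L=\operatorname{lcm}(2,m,n),\quad u=\frac Lm,\quad v=\frac Ln,\quad d=\frac{|G|}{L},\quad c=\frac L2-u-v.$$
Then
$$cd=34q,\qquad 2(c+u)=v(n-2),\qquad u\mid\operatorname{lcm}(2,n).\tag{2}$$

Write $k_r$ for the $r$-part of an integer $k$. For each prime $r$, one of $\langle x\rangle,\langle y\rangle,\langle z\rangle$ contains a subgroup of index $d_r$ in a Sylow $r$-subgroup of $G$. By (2), $d_r\le r$. Thus every section of $G$ that is an $r$-group has a cyclic subgroup of index at most $r$. It is therefore 2-generated, with cyclic Frattini subgroup. In particular, $C_2^3$ is not a section of $G$.

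### Step 1. A numerical restriction

*If $q\mid d$, then all primes dividing $L$ are at most $37$, the prime $23$ does not divide both $m$ and $n$, and $q\nmid L$.*

Here $c\mid34$. The argument is symmetric in $m$ and $n$. Let $r\ge7$ be a prime dividing $m$, and use $c=L(\frac12-\frac1m-\frac1n)$.

* If $n=3$, then $L\ge6r$ and $c\ge r-6$.
* If $n\ge4$ and $L\ge4r$, then $c\ge r-4$.
* Otherwise $L=2r$ and $r\mid n$, so again $c\ge r-4$.

Thus $r\le37$, and $r=23$ forces $c\in\{17,34\}$.

If 23 divides both $m$ and $n$, write $L=46k$. Then $19k\le c\le23k-2$, which is impossible.

Suppose that $23\mid m$ and $23\nmid n$. Then $u\equiv-c\equiv6$ or $12\pmod{23}$. So $u\ge6$, and $n\ne4$ by (2). If $n\ge5$, then $c\ge u(3m/10-1)>35$. Hence $n=3$, $u=6$, $c=17$ and $m=23$. If also $q=23$, then $|G|=12\cdot23^2$. The Sylow 23-subgroup is then normal, and the quotient, of order 12, is generated by the image of $z$. This is absurd. Since either $q=23$ or $q>37$, the claim follows.

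Consequently, whether or not $q\mid d$, **the Sylow $r$-subgroups of $G$ are cyclic for all $r\ne2,17$.**

### Step 2. The non-solvable quotient

Suppose that $G$ is non-solvable. Let $R$ be its solvable radical, and use bars for the parameters of $\bar G=G/R$. Note that $z\notin R$. We claim:

> **(3)** We have $\bar d\mid d$. If $\bar d_r=d_r$, then a Sylow $r$-subgroup of $R$ lies in $\langle x\rangle$ or in $\langle y\rangle$.

Indeed, let $Z$ be a subgroup of order $L_r$ in $\langle x\rangle$, $\langle y\rangle$ or $\langle z\rangle$, and let $S\ge Z$ be a Sylow $r$-subgroup. Then
$$d_r=|S:Z|=|\bar S:\bar Z|\,|S\cap R:Z\cap R|\ge\bar d_r\,|S\cap R:Z\cap R|,$$
which proves (3).

Since $C_2^3$ is not a section, the socle $T$ of $\bar G$ is simple and is listed in (G3). The groups $A_7$ and $M_{11}$ have noncyclic Sylow 3-subgroups, and $PSU(3,4)$ has noncyclic Sylow 5-subgroups. For odd $s$, the groups $PSL(3,s)$ and $PSU(3,s)$ have a Sylow subgroup of order $s^3$ and prime exponent. All these groups are excluded. So $T=PSL(2,s)$, and its elementary abelian subgroup of order $s$ shows that $s$ is prime or $s=289$.

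If $s=289$, then each of $3,5,17$ divides $\bar L$. One of $\bar x^2,\bar y^2\in PGL(2,289)$ then has order divisible by two of these primes, contrary to (G4). Hence
$$\bar G=PSL(2,s)\ \text{or}\ PGL(2,s),\qquad s\ge5\text{ prime}.$$

### Step 3. The prime $q$ does not divide $d$

We need an observation that will be used again in Step 5.

> **(4)** Let $P$ be a normal Sylow subgroup of $G$ of prime order $p\nmid L$, and let $\lambda:G\to\mathbb F_p^\times$ be the action on $P$. Then $\lambda(z)=-1$ and $\lambda(x),\lambda(y)\ne\pm1$.

To see this, write $\ker\lambda=P\times K$, with $K$ normal in $G$. If one of $x,y,z$ lies in $\ker\lambda$, then it lies in $K$. In that case $G/K$ is cyclic of order dividing $L$, although $p$ divides its order. So none of $\lambda(x),\lambda(y),\lambda(z)$ is 1, and (4) follows from $z=xy$.

Suppose now that $q\mid d$. By Step 1, $|G|_q=q$, and every other prime $r$ dividing $|G|$ is at most 37. For such $r$ we have $q\nmid|GL(2,r)|$.

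We first show that $q$ divides the order of no nonabelian composition factor. Otherwise $s=q$ in Step 2. Then $(q^2-1)/2\le84\cdot17$, so $q=23$ and $\bar d\mid46$. It follows that $132\mid\bar L$, and (G4) gives $\bar m,\bar n\ge11$. Hence $c\ge132(\frac12-\frac2{11})=42$, contrary to $c\mid34$.

If $O_q(G)=1$, then $F^*(G)$ therefore has order prime to $q$. An element of order $q$ normalises a Sylow $r$-subgroup of $F^*(G)$ for each $r$. These subgroups are 2-generated, so it centralises all of them. This contradicts (G1). Thus (4) applies to $O_q(G)$.

As $q\equiv3\pmod4$, the element $\lambda(x)^2=\lambda(y)^{-2}\ne1$ has odd order. So some odd prime $r$ divides $m$, $n$ and $q-1$. By Step 1, $r\le37$ and $r\ne23$. Hence $q\equiv23\pmod r$, which gives $r=11$.

Write $L=22k$. Then $u,v\mid2k$, so $7k\le c\le11k-2$. Thus $(k,c)=(2,17)$ or $(4,34)$, and $u+v=5$ or $10$ respectively. In both cases $u,v$ are powers of 2, and one of them is 1 because $4\mid L$. So $\{m,n\}=\{11,44\}$ and $|G/O_q(G)|=88$. This quotient has a normal Sylow 11-subgroup. Factoring it out leaves a group of order 8 generated by the image of $z$, a contradiction.

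From now on, $d\mid34$.

### Step 4. The group $G$ is solvable

Suppose not, and use Step 2.

If $\bar G=PSL(2,s)$, write $\{s_1,s_2,s_3\}=\{s,(s-1)/2,(s+1)/2\}$, labelled so that $\bar m,\bar n\mid s_1s_2$. As $|\bar G|=2s_1s_2s_3$, we get $s_3\mid\bar d\mid34$. Hence $s\in\{5,17,67\}$. For $PGL(2,s)$, the same argument with $\{s,s-1,s+1\}$ gives $s=17$. The condition $\bar d\mid34$ and (G4) leave only the following possibilities.

| $\bar G$ | $\{\bar m,\bar n\}$ | $\bar L$ | $\bar d$ |
|---|---|---|---|
| $PSL(2,5)$ | $\{3,5\}$ | 30 | 2 |
| $PSL(2,17)$ | $\{8,9\}$ | 72 | 34 |
| $PSL(2,67)$ | $\{33,67\}$ | 4422 | 34 |
| $PGL(2,17)$ | $\{9,16\}$ or $\{16,18\}$ | 144 | 34 |

**The case $\bar G=PGL(2,17)$.** Here $d=\bar d$, so (3) and (C) give $F(R)\le\langle x\rangle$. The centraliser of $F(R)$ is normal and contains $x$, so it has index at most 2. It contains $R$, since otherwise $G$ maps onto $C_2\times\bar G$, which contains $C_2^3$. By (G1), $R=F(R)\le\langle x\rangle$. In other words, the dual map is an inflation.

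Put $t=|R|$. Then $m=t\bar m$, $n=\bar n$ and $L=144t$. Now (2) gives
$$q+\bar u=t(72-\bar v),\qquad\bar u,\bar v\in\{8,9,16\}.$$
So one of $56,63,64$ divides $23+\bar u\le39$, which is impossible.

**The case $\bar G=T$.** No subgroup of $G$ that maps onto $T$ has a quotient $C_2$, since it would then map onto $C_2\times T$. Hence $z\in G'$, and $G'$ is the normal closure of $z$. Being generated by involutions and having no quotient $C_2$, the group $G'$ is perfect.

The subgroup $O_r(G)$ is cyclic for every $r\ne17$; for $r=2$ this follows from (3). So $z\in G'$ centralises these subgroups. On the Frattini quotient of $O_{17}(G)$, which has dimension at most 2, the involution $z$ has determinant 1 and is therefore scalar. Thus $G=\langle y,z\rangle$ acts there as an abelian group, and $z\in G'$ acts trivially. By (G1), $z$ centralises $F(R)$, and hence so does $G'$.

It follows from (G1) that $G'\cap R\le F(R)$. So $G'$ is a perfect central extension of $T$. By (G4) it is $T$ or $SL(2,s)$. The latter has only one involution, so $G=T\times R$, with $R\cong G/G'$ cyclic of odd order and generated by the image of $y$.

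By (C), $y^{\bar n}=1$, so $|R|$ divides $\bar n$. A prime dividing $|R|$ would then differ from 2 and 17 and give a noncyclic Sylow subgroup. Hence $R=1$. The first three rows of the table now give $N=-1$, $17\cdot19$ and $17\cdot2011$. None of these is $17q$, because $q\equiv2\pmod3$.

### Step 5. The solvable case

Write $F(G)=A\times P\times C$, where:

* $A=O_2(G)$;
* $P=O_{17}(G)$ if $17\mid d$, and $P=1$ otherwise;
* $C$ is the product of the groups $O_r(G)$ for odd primes $r\nmid d$.

By (C), $C\le\langle x\rangle$. For a prime $r$ dividing $|C|$, the group $G$ has only one subgroup of order $r$, so $r\nmid n$. The element $y$ acts on $C$ as $z$ does, so $y^2$ centralises $C$.

Let $\sigma$ and $\rho$ be the representations of $G$ on $A/\Phi(A)$ and $P/\Phi(P)$. By (G1), $G/F(G)$ embeds in $\sigma(G)\times\rho(G)\times C_2$. Here $\sigma(G)\le S_3$ and $\rho(G)\le GL(2,17)$.

If $17\mid d$, then $P$ is a Sylow subgroup of $G$. Indeed, by (G4), $G/F(G)$ has a normal Sylow 17-subgroup. Its preimage is nilpotent, because 17-elements centralise $A\times C$. So that preimage is $F(G)$.

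Thus $\rho(G)$ has order prime to 17. Its elements are diagonalisable over $\mathbb F_{289}$, and their orders divide 288. The order of an element with eigenvalue 1 divides 16. Let $\ell$ be the order of $\rho(y)$.

The normal subgroups $C$, $\Phi(A)$ and $\Phi(P)$ are cyclic. By (C), $|\langle y\rangle\cap F(G)|$ divides 34, and it divides 2 if $P=1$. So $n=n'$ or $17n'$ with $17\nmid n'$, and $n=n'$ if $17\nmid d$.

**Claim.** *One of the following holds.*

* (I) $n'\mid\operatorname{lcm}(2,\ell)$.
* (II) *$A$ is $C_2^2$ or $Q_8$, $n$ is odd, and $n'\mid\operatorname{lcm}(3,\ell)$.*
* (III) *$A$ is $C_2^2$ or $Q_8$, and $n'\mid\operatorname{lcm}(4,\ell)$. If $n=4$, then $m$ is an odd multiple of 3.*

*Proof.* Suppose first that $\sigma(G)$ is a 2-group. Then all elements of odd order centralise $A$. Let $S$ be a Sylow 2-subgroup containing the 2-part of $y$. The cyclic group $A\cap\Phi(S)$ is normalised by $S$ and by all elements of odd order, so it is normal in $G$. The element $y^{\operatorname{lcm}(2,\ell)}$ lies in $F(G)$, and its 2-part lies in $A\cap\Phi(S)$. That 2-part is trivial by (C), which gives (I).

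Now suppose that $3$ divides $|\sigma(G)|$. By (G2), $A$ is $C_2^2$ or $Q_8$. Since $O(G)$ centralises $A$, the quotient $G/O(G)$ is not a 2-group. By (G1) and (G2), its Fitting subgroup is also $C_2^2$ or $Q_8$, and so it is the image of $A$. Applying (G1) again gives $\ker\sigma=A\times O(G)$.

If $\sigma(h)$ has order 3, then the 2-part of $h$ therefore lies in $A$. It even lies in $\Phi(A)$, since $\sigma(h)$ fixes no nonzero vector. So if $\sigma(y)$ has order 3, then $n$ is odd by (C), and (II) holds.

Otherwise $\sigma(y)$ and $\sigma(z)$ are involutions generating $S_3$, and $\sigma(x)$ has order 3. The 2-part of $y^2$ lies in $A$, so it has order at most 2. This gives $n'\mid\operatorname{lcm}(4,\ell)$. If $n=4$, then $y^2$ is an involution of $A$ that is not central in $G$, so $A=C_2^2$. The 2-part of $x$ then lies in $\Phi(A)=1$. This gives (III). ∎

We finish with four cases.

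**Case 1: $17\nmid d$.** Here $\ell=1$ and $n=n'\ge3$, so (I) is impossible.

In (II), $n=3$. Then $y$ centralises $C$, so $C$ is central. Its order is prime to 6 and its index divides 48, so it is a direct factor of $G$. Since $G$ is generated by elements of orders 2 and 3, we get $C=1$. Then $|G|\le48<4N$, a contradiction.

In (III), $n=4$, $L=4m$ and $d=2$. So $N=c=m-4\equiv2\pmod3$, whereas $17q\equiv1\pmod3$.

In the remaining cases $17\mid d$, so $c=eq$ with $e=34/d\in\{1,2\}$.

**Case 2: $17\mid d$ and $17\nmid L$.** Here $|P|=17$, and (4) gives $\ell\in\{4,8,16\}$. The Claim gives $n=\ell$. The element $\rho(x)=-\rho(y)^{-1}$ also has order $\ell$. Hence $n\mid m$, $L=m$ and $u=1$.

If $d=17$, then $G/P$ has order $m$ and is cyclic. As it is generated by $y$ and $z$, we get $|G|\le17\cdot16<4N$, a contradiction.

If $d=34$, then $\langle x\rangle$ has index 2 in $G/P$. In that quotient $zxz=x^f$ for some $f$, and applying $\rho$ shows that $f\equiv1\pmod4$. Now $y^2=x^{-1-f}$ in $G/P$, so $m$ and $n$ have the same 2-part. Thus $v$ is odd and $c=L/2-1-v$ is even. This contradicts $c=q$.

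**Case 3: $17\mid d$, $17\mid m$ and $17\nmid n$.** By the Claim, $n\mid288$, so $u\mid288$. Since $17\mid v$, (2) gives $u\equiv-23e\pmod{17}$. This residue is 11 for $e=1$ and 5 for $e=2$. The divisors of 288 have the following residues modulo 17:

| $i$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| $2^i$ | 1 | 2 | 4 | 8 | 16 | 15 |
| $3\cdot2^i$ | 3 | 6 | 12 | 7 | 14 | 11 |
| $9\cdot2^i$ | 9 | 1 | 2 | 4 | 8 | 16 |

Hence $e=1$, $u=96$ and $n\in\{96,288\}$. By (2), either 47 or 143 divides $q+96$, and hence divides $23+96=119$. This is false.

**Case 4: $17\mid d$ and $17\mid n$.** The subgroup of order 17 in $\langle y\rangle$ lies in $P$. By (C), it does not lie in $\Phi(P)$, and $P$ is noncyclic. So $\rho(y)$ has eigenvalue 1, and $\ell\mid16$.

By the Claim, either $n\mid272$, or $n=51$ and (II) holds. In the latter case $A$ is noncyclic, so $d$ is even and $e=1$.

Put $h=(n-2)/\gcd(2,n)$. By (2), $u\equiv-23e\pmod h$ and $u\mid\operatorname{lcm}(2,n)$. We compare the two conditions.

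| $n$ | $h$ | $-23e\bmod h$ | divisors of $\operatorname{lcm}(2,n)$ modulo $h$ |
|---|---|---|---|
| 17 | 15 | 7, 14 | 1, 2, 4 |
| 34 | 16 | 9, 2 | 1, 2 |
| 51 | 49 | 26 | 1, 2, 3, 4, 6, 17, 34 |
| 68 | 33 | 10, 20 | 1, 2, 4, 17 |
| 136 | 67 | 44, 21 | 1, 2, 4, 8, 17, 34 |
| 272 | 135 | 112, 89 | 1, 2, 4, 8, 16, 17, 34, 68 |

The only possibility is $n=34$, $e=2$ and $u\in\{2,34\}$. Then $m$ is odd and $16v=2q+u$. Reducing modulo 17 shows that $17\nmid v$. Since $|G|=17\cdot34v$, we get $P=C_{17}^2$.

If $17\mid m$, then $\rho(x)$ has eigenvalue 1 and odd order, so $\rho(x)=1$. If $17\nmid m$, then $u=34$, $m=v$, and $16m=2q+34\equiv2\pmod3$. So $m$ is coprime to 288, and again $\rho(x)=1$.

In both cases $x$ centralises $P$. The subgroup of order 17 in $\langle y\rangle$ is then central in $G$, contrary to (C). This proves Theorem A. ∎

## 5. Proof of Theorem B

Since $\gcd(23,M)=1$, the lower bound follows from Theorem A and the prime number theorem for arithmetic progressions.

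For the upper bound, we show that Lemma 2 applies whenever the prime factors of $N$ occupy a positive proportion of the residue classes to a suitable modulus. We first need a supply of values of $a$.

**Lemma 4.** *Let $r_0\ge5$ be prime and let $B>0$. There is an integer $Y(r_0,B)$ with the following property. Let $\mathcal R,\mathcal S$ be sets of primes with*
$$r_0\notin\mathcal R,\qquad\sum_{r\in\mathcal R}\frac1r\le B,\qquad|\mathcal S|\le B.$$
*Then there is a squarefree multiple $a=4b+1$ of $r_0$, with $r_0<a\le Y(r_0,B)$, such that no prime factor of $a$ lies in $\mathcal R$, and every prime factor of $b$ is congruent to $1\pmod3$ and lies outside $\mathcal S$.*

*Proof.* The permitted pairs $(\mathcal R,\mathcal S)$ form a compact space in the product topology, and each $a$ works for an open set of pairs. So it suffices to find some $a$ for each fixed pair.

Choose a large $w$, exceeding $r_0$ and all members of $\mathcal S$, with $\sum_{r\in\mathcal R,\,r>w}1/r<1/20$. Put $W=r_0\prod_{r\le w}r$, the product being over primes. We look for $a$ of the form $1+k^2+3l^2$. Choose residues $k_0,l_0\in[0,W)$ such that

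* both are odd;
* $(k_0,l_0)\equiv(1,0)\pmod r$ for all odd primes $r\le w$ other than $r_0$;
* $1+k_0^2+3l_0^2\equiv r_0\pmod{r_0^2}$.

The last condition can be met because a nondegenerate binary quadratic form represents every unit modulo $r_0^2$.

Consider the $H^2$ pairs $(k,l)=(k_0+Wi,\,l_0+Wj)$ with $1\le i,j\le H$, and let $H\to\infty$. For each pair, $a>r_0$, and $b=(k^2+3l^2)/4$ is an integer with no prime factor up to $w$. The only prime up to $w$ dividing $a$ is $r_0$, and it divides $a$ exactly once. If $\gcd(k,l)=1$, then $-3$ is a square modulo every prime factor of $b$, so these primes are congruent to $1\pmod3$.

For a prime $r>w$, the conic $1+k^2+3l^2=0$ has $r\pm1$ affine points over $\mathbb F_r$. By Weil's bound, every nontrivial additive character of $\mathbb F_r^2$ has sum $O(\sqrt r)$ over these points. Completion of sums [8, Chapters 11–12] shows that the number of our pairs with $r\mid a$ is
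$$\frac{r\pm1}{r^2}H^2+O\!\left(\frac{H\log r}{\sqrt r}+\sqrt r\log^2r\right)=(1+o(1))\frac{r\pm1}{r^2}H^2,\tag{5}$$
uniformly for $w<r\le H^{5/4}$. We discard three kinds of pairs.

1. *Pairs for which $a$ has a prime factor exceeding $H^{5/4}$.* We use Chebyshev's argument. By (5) and Mertens' theorem, the primes up to $H^{5/4}$ contribute on average at least $(\frac54+o(1))\log H$ to $\log a$. Also $\log a\le(2+o(1))\log H$. So the proportion of these pairs is at most $\frac{3/4}{5/4}+o(1)=\frac35+o(1)$.

2. *Pairs for which a prime $r\in\mathcal R$ with $w<r\le H^{5/4}$ divides $a$.* By (5), their proportion is at most $\frac1{10}+o(1)$.

3. *Pairs for which $r^2\mid a$ or $r\mid\gcd(k,l)$ for some prime $r$.* Necessarily $w<r\ll_W H$. If $r^2\mid a$, then one of $k,l$ is prime to $r$, and it has at most two values modulo $r^2$ once the other is fixed. So each $r$ accounts for $O(H^2/r^2+H)$ pairs, with an absolute constant. The total proportion is $O(1/w)+o(1)$.

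If $w$ and then $H$ are large enough, some pair remains. It gives the required $a$. ∎

**Proposition 5.** *For each $\delta\in(0,\frac12)$ there is an integer $Q$ with the following property. Let $N$ be squarefree, with all prime factors congruent to $5\pmod6$. Let $\mathcal A(N)$ be the set of classes in $(\mathbb Z/Q)^\times$ that contain at least $2Q$ prime factors of $N$. If $|\mathcal A(N)|\ge\delta\varphi(Q)$, then $N$ is realisable.*

*Proof.* Choose $Y_0$ so that the reciprocals of the primes in $(2/\delta+1,Y_0]$ have sum greater than $4/\delta^2$. Put $B=4/\delta^2+2/\delta$. Choose an integer $Y\ge Y_0$ that is at least $Y(r_0,B)$ for all primes $r_0$ in that interval. Let $Q=Y!$, $U=(\mathbb Z/Q)^\times$ and $\mathcal A=\mathcal A(N)$.

*Rich primes.* For an odd prime $r\le Y$, let $U_r\le U$ consist of the classes congruent to $1\pmod r$. Call $r$ *rich* if $|\mathcal A\cap U_r|\ge\frac\delta2|U_r|$, and *poor* otherwise.

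Under the uniform measure on $U$, the events $U_r$ are independent, with probabilities $1/(r-1)$. Let $Z=\sum_{r\text{ poor}}\mathbf 1_{U_r}$ have mean $\mu$. Its variance is at most $\mu$, so Cauchy–Schwarz gives
$$\tfrac\delta2\,\mu\le\mathbb E\big[\mathbf 1_{\mathcal A}(\mu-Z)\big]\le\sqrt\mu.$$
Hence $\sum_{r\text{ poor}}1/r\le\mu\le4/\delta^2$. In particular, there is a rich prime $r_0\in(2/\delta+1,Y_0]$.

*Choice of $a$.* Let $Q'$ be the largest divisor of $Q$ prime to $r_0$. The group $U_{r_0}$ maps onto $(\mathbb Z/Q')^\times$. So the image of $\mathcal A\cap U_{r_0}$ generates a subgroup $\Gamma$ of index at most $2/\delta$ there.

For each nontrivial character modulo $Q'$ that is trivial on $\Gamma$, choose a prime dividing its conductor. Let $\mathcal S$ be the set of chosen primes. Then $|\mathcal S|\le2/\delta$ and $r_0\notin\mathcal S$. If a divisor $f$ of $Q'$ has no prime factor in $\mathcal S$, then no nontrivial character modulo $f$ is trivial on $\Gamma$. So $\Gamma$ maps onto $(\mathbb Z/f)^\times$.

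Apply Lemma 4, with $\mathcal R$ consisting of $\mathcal S$ and the poor primes. We obtain $a=r_0a'=4b+1$ with $a'>1$. All prime factors of $a$ are rich, and $\gcd(b,N)=1$. Moreover $a'b\mid Q'$, and $\mathcal A\cap U_{r_0}$ generates $(\mathbb Z/a'b)^\times$.

*Choice of $D$.* For each prime $r\mid a$, choose a prime factor of $N$ whose class lies in $\mathcal A\cap U_r$. Take these primes distinct, and let $D_0$ be their product.

Let $r_1$ be a prime factor of $a'$. Since $r_1$ is rich and $1/(r_0-1)<\delta/2$, some class in $\mathcal A\cap U_{r_1}$ lies outside $U_{r_0}$. Multiplying $D_0$, if necessary, by an unused prime factor of $N$ from this class, we arrange that
$$N/D_0\not\equiv-1\pmod{r_0}.$$

By the Chinese remainder theorem, there is a unit $\eta$ modulo $a'b$ such that
$$\eta\equiv-N/D_0\pmod b,\qquad\eta\not\equiv-N/D_0\pmod r\quad\text{for every prime }r\mid a'.$$
Write $\eta$ as a product of fewer than $\varphi(a'b)$ classes from $\mathcal A\cap U_{r_0}$, with repetitions allowed. Represent these classes by distinct unused prime factors of $N$. This is possible because fewer than $2Q$ primes are used in all. Let $D_1$ be their product, and put $D=D_0D_1$.

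Now $D\mid N$, and $N/D+1$ is divisible by $b$ and coprime to $a$. It is also even, and $b$ is odd. So $t=(N/D+1)/(2b)$ is a positive integer coprime to $a$.

Every prime $p\mid D$ has $\gcd(a,p-1)>1$, and every prime factor of $a$ divides $p-1$ for some $p\mid D$. Choose $\omega\in(\mathbb Z/D)^\times$ of order $\gcd(a,p-1)$ modulo each $p\mid D$. As $a$ is odd and squarefree, $\omega$ has order $a$ and $\omega\pm1$ are units. Lemma 2 realises $D(2bt-1)=N$. ∎

*Proof of the upper bound.* Fix $\delta\in(0,\frac12)$, and take $Q$ from Proposition 5. By Propositions 3(b) and 5, every non-realisable $N$ is squarefree and satisfies $|\mathcal A(N)|<\delta\varphi(Q)$.

Fix a set $\mathcal A\subseteq(\mathbb Z/Q)^\times$ with $|\mathcal A|<\delta\varphi(Q)$. Let $f$ be the multiplicative function, supported on squarefree integers, with $f(p)=1$ if the class of $p$ lies in $\mathcal A$, and $f(p)=\delta$ otherwise. If $N$ is squarefree and $\mathcal A(N)=\mathcal A$, then $N$ has at most $2Q^2$ prime factors outside $\mathcal A$. So $f(N)\ge\delta^{2Q^2}$.

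Every multiplicative function with $0\le f\le1$ satisfies
$$\sum_{N\le X}f(N)\ll\frac X{\log X}\exp\Big(\sum_{p\le X}\frac{f(p)}p\Big);$$
see [6, Chapter 0]. By Mertens' theorem for arithmetic progressions, the sum over primes is at most $2\delta\log\log X+O_Q(1)$. Summing over the finitely many sets $\mathcal A$ gives
$$\mathcal E(X)\ll_\delta\frac{X}{(\log X)^{1-2\delta}}.$$
Since $\delta$ can be taken arbitrarily small, Theorem B follows. ∎
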